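\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\CGBG}{\mathsf{CGBG}^2_\Gamma}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\HX}{\mathrm{HX}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\hc}{\mathfrak{c}}
\newcommand{\hcred}{\mathfrak{c}^{\mathrm{red}}}
\newcommand{\swapcross}{\mathbin{\bar\times}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Pen}{Pen}
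\DeclareMathOperator*{\colim}{colim}

\title{Strong Homotopy Invariance of\\ Equivariant Coarse (Co-)Homology Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every equivariant coarse homology or cohomology theory on the category of countably generated isocoarse $\Gamma$-spaces of bornologically bounded geometry is invariant under Wulff's generalized coarse homotopies. This was known for coarsifications of topological theories, for ordinary coarse (co-)homology and for the $\K$-theory of Roe algebras. Our methods also settle the open case of the stable Higson corona. An ultrapower construction shows that the bounded geometry assumption cannot be omitted. Furthermore, we show that three common notions of coarse homotopy differ from each other already for metric spaces of bounded geometry.
\end{abstract}

{\small\tableofcontents}

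\section{Introduction}

Several notions of homotopy are in use in coarse geometry. In the Lipschitz homotopies of Higson, Pedersen and Roe \cite[Section~11]{HPR} (see also \cite[Remark~3.18]{Bartels}), each point $x$ moves with bounded speed for a finite time $\rho(x)$. Most later authors require the function $\rho$ to be controlled, e.g., \cite{BE,MNS,Lange}, and we call these homotopies \emph{elementary}. Invariance under them is a formal consequence of excision and vanishing on flasque spaces \cite[Proposition~4.16]{BE}. The older homotopies of Higson and Roe \cite{HR} are of a different kind: time runs through a compact interval, and the speed may grow arbitrarily fast as $x$ goes to infinity. Wulff \cite{W} united both kinds in his \emph{generalized coarse homotopies}.

In Wulff's axiomatic framework, invariance under generalized coarse homotopies is an optional property, the \emph{strong homotopy axiom}. It is what a theory needs in order to carry the secondary products of \cite{Wsec}. His main general result \cite[Theorem~5.15]{W} says that the coarsification of a topological (co-)homology theory is a coarse theory with this property. It is defined on the category $\CGBG$ of pairs of countably generated proper isocoarse $\Gamma$-spaces of bornologically bounded geometry. By separate arguments he verified the axiom for ordinary coarse (co-)homology and, extending \cite{HR}, for the $\K$-theory of Roe algebras \cite[Lemmas~4.4, 4.9 and~4.21]{W}. Each of these proofs works inside a specific model of the theory. For the $\K$-theory of the stable Higson corona the question was left open \cite[Section~3]{Wsec}.

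The purpose of this paper is to show that the model is irrelevant: \emph{every $\Gamma$-equivariant coarse homology or cohomology theory on $\CGBG$ satisfies the strong homotopy axiom.} Our main result, Theorem~\ref{thm:main}, is more general than this in three respects. The actions need not be proper. The homotopy axiom may be replaced by the flasqueness axiom. And if one considers only spaces with countably many coarse components, then invariance under elementary homotopies suffices, even for theories that are defined only on spaces of coarsely bounded geometry.

As an application we obtain the strong homotopy axiom for the stable Higson corona, in its reduced, unreduced and equivariant versions (Corollary~\ref{cor:corona}). We also prove an analogue for all equivariant coarse homology theories in the sense of Bunke, Engel, Kasprowski and Winges \cite{BEKW}, where no countability assumption is needed (Theorem~\ref{thm:BE}).

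The idea is to replace the domain $X$ of the homotopy by a ``telescope'' $T\subset X\times\N$ on which the second coordinate dominates the speed. This coordinate is a controlled function, so over $T$ the homotopy can be slowed down to an elementary one. The work lies in choosing $T$ so thick that $T\to X$ induces isomorphisms.

Several ingredients are borrowed. The use of flasque half-cylinders comes from \cite[Section~11]{HPR}. To the best of our recollection, the strategy of changing the geometry of the domain in order to reach a Lipschitz homotopy also appears there and in \cite[Chapter~9]{Roe}, for Roe algebras. Related slowing-down arguments underlie the homotopy theorems for hybrid structures and cones \cite[Chapter~5]{BE}, \cite{Lange}. Cutting a space into two families of ever wider annuli is a standard device, used for instance by Yu \cite{Yu}.

Two further results delimit the theorem. First, it is not explained by a coincidence of the homotopy relations. Wulff remarks in \cite[Section~2.1]{W} that he knows no example distinguishing bornological from controlled $\rho$, and none distinguishing generalized from ordinary coarse homotopy. Theorem~\ref{thm:three} provides both. Second, the strong homotopy axiom is not automatic for all spaces: Theorem~\ref{thm:ultra} gives a coarse homology theory which violates it on metrizable spaces without bornologically bounded geometry.

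Section~\ref{sec:spaces} introduces and compares the notions of homotopy, and Section~\ref{sec:theories} recalls the axioms. The main theorem is stated and proved in Section~\ref{sec:main}. Section~\ref{sec:examples} contains the applications and Section~\ref{sec:counter} the counterexamples.

\section{Coarse spaces and homotopies}\label{sec:spaces}

We use the terminology of \cite[Section~2]{W}. In particular, $\Pen_E(A)=\{x\mid\exists a\in A\colon(x,a)\in E\}$ for an entourage $E$. A map is \emph{bornological} if it preserves boundedness, \emph{proper} if preimages of bounded sets are finite unions of bounded sets, and \emph{coarse} if it is controlled and proper. A space has \emph{bornologically} (respectively \emph{coarsely}) \emph{bounded geometry} if it contains a coarsely dense locally finite (respectively uniformly locally finite) subset.

Throughout, $\Gamma$ is a discrete group acting from the right. All actions are \emph{isocoarse}, that is, the invariant entourages are cofinal. Maps between $\Gamma$-spaces and homotopies are understood to be equivariant. We write $\N=\{0,1,\dots\}$ and $I=[0,1]$, and both carry the trivial action, as does $\Z$. For invariant functions $\alpha,\beta\colon X\to\Z$ we consider the subspaces
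\[
X_\alpha\coloneqq\{(x,m)\mid m\geq\alpha(x)\},\qquad X^\beta\coloneqq\{(x,m)\mid m\leq\beta(x)\},\qquad X_\alpha^\beta\coloneqq X_\alpha\cap X^\beta
\]
of the product $X\times\Z$. If $\alpha$ and $\beta$ are bornological, then the projection $X_\alpha^\beta\to X$ is a coarse map.

\begin{lem}\label{lem:metric}
The coarse structure of a countably generated isocoarse $\Gamma$-space is induced by an invariant metric with values in $\N\cup\{\infty\}$.
\end{lem}

\begin{proof}
Choose a cofinal sequence $\Delta_X=E_0\subset E_1\subset\cdots$ of symmetric invariant entourages with $E_n\circ E_n\subset E_{n+1}$, and let $d(x,y)\coloneqq\inf\{n\mid(x,y)\in E_n\}$. The triangle inequality holds because $\max\{a,b\}+1\leq a+b$ for $a,b\geq1$.
\end{proof}

\subsection{Coarse homotopies}

\begin{defn}\label{def:homotopy}
Let $f,g\colon(X,A)\to(Y,B)$ be coarse maps. A \emph{coarse homotopy} from $f$ to $g$ is a controlled map $H\colon X\times\N\to Y$ with $H(A\times\N)\subset B$ for which there is an invariant bornological \emph{length function} $\rho\colon X\to\N$ such that
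\begin{itemize}\itemsep=0pt
\item $H(x,0)=f(x)$, and $H(x,m)=g(x)$ for all $m\geq\rho(x)$,
\item the restriction of $H$ to $X_0^\rho$ is proper.
\end{itemize}
It is \emph{elementary} if $\rho$ can be chosen to be controlled.
\end{defn}

The homotopies that we write down by formulas will be \emph{fibrewise}: there are coarse maps $u,v$ from $X,Y$ to a third space with $v(H(x,m))=u(x)$. Properness on $X_0^\rho$ is then automatic. To check controlledness we use the inequality
\begin{equation}\label{eq:clamp}
\bigl|\min\{1,m/s\}-\min\{1,n/t\}\bigr|\leq\frac{|m-n|+|s-t|}{s}\qquad(m,n\geq0,\ s,t\geq1).
\end{equation}
Indeed, replacing $m$ by $n$ costs at most $|m-n|/s$. The remaining difference is largest at $n=\min\{s,t\}$, where it equals $|s-t|/\max\{s,t\}$.

\begin{rem}\label{rem:definition}
In \cite[Definition~2.15]{W}, homotopies are defined on $X\times\Z$ and are stationary outside of some $X_{\rho^-}^{\rho^+}$. Cutting along $X\times\{0\}$ shows that our use of $\N$ does not change the generated equivalence relation.

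That definition, however, asks for controlledness only on $X_{\rho^-}^{\rho^+}$. This makes no difference for controlled $\rho^\pm$, but in general it is too weak. For example, join each $x\in\Z^2$ to its mirror image by a lattice path on which $\|\cdot\|_\infty$ is constant, and parametrize these paths by intervals $[\rho^-(x),\rho^+(x)]$ whose mutual gaps tend to infinity. This would make the identity homotopic to a reflection, although they differ on $\HX_2(\Z^2;\Z)$. We therefore require controlledness on the whole product, which is also what the proof of \cite[Lemma~2.17]{W} uses. As this only weakens the homotopy axiom, Theorem~\ref{thm:main} holds under either reading.
\end{rem}

\subsection{Generalized coarse homotopies and gauges}

\begin{defn}[{\cite[Definitions~2.16 and~2.22]{W}}]
Let $\cU=\{U_x\}_{x\in X}$ be a family of neighborhoods of the diagonal in $I\times I$ with $U_{x\gamma}=U_x$ for all $\gamma\in\Gamma$. We write $X\times_\cU I$ for the set $X\times I$ with the coarse structure generated by
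\[
E_\cU\coloneqq\{((x,s),(x,t))\mid(s,t)\in U_x\}\quad\text{and}\quad E\swapcross\Delta_I\coloneqq\{((x,s),(y,s))\mid(x,y)\in E\},
\]
where $E$ runs through the entourages of $X$. Let $e_0,e_1\colon X\to X\times_\cU I$ be the inclusions of the two ends. A \emph{generalized coarse homotopy} from $f$ to $g$ is a coarse map $H\colon(X\times_\cU I,A\times I)\to(Y,B)$ with $He_0=f$ and $He_1=g$.
\end{defn}

A subset of $X\times_\cU I$ is bounded if and only if its projection to $X$ is bounded \cite[Section~2.1]{W}. Hence properness of $H$ does not depend on $\cU$.

\begin{defn}
For an invariant function $c\colon X\to\N\setminus\{0\}$ we write $X\times_cI$ for the cylinder defined by the neighborhoods $U_x=\{(s,t)\mid|s-t|\leq1/c(x)\}$, and we write $E_c$ for $E_\cU$. We call $c$ a \emph{gauge} if it is bornological. A generalized coarse homotopy is \emph{tame} if it is a coarse map on $X\times_cI$ for some gauge $c$.
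\end{defn}

If $X$ carries a metric $d$, then the coarse structure of $X\times_cI$ is generated by the sets
\begin{equation}\label{eq:DR}
D_R\coloneqq\{((x,s),(y,t))\mid d(x,y)\leq R,\ |s-t|\leq R/c(x)\},\qquad R\in\N.
\end{equation}

\begin{lem}\label{lem:tame}
Let $X$ be an isocoarse $\Gamma$-space.
\begin{enumerate}\itemsep=0pt
\item If $X$ has bornologically bounded geometry, then every generalized coarse homotopy with domain $(X,A)$ is tame.
\item Two maps that are joined by a coarse homotopy are also joined by a tame generalized coarse homotopy.
\end{enumerate}
\end{lem}

\begin{proof}
Given $\cU$, let $c_0(x)$ be the least positive integer such that $|s-t|\leq1/c_0(x)$ implies $(s,t)\in U_x$. It exists by compactness and is invariant. Choose a locally finite subset $X'$ and a symmetric invariant entourage $E$ with $\Pen_E(X')=X$, and put
\[
c(x)\coloneqq\min\{c_0(y)\mid(x,y)\in E\}.
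\]
This function is invariant. On a bounded set $K$ it is at most the maximum of $c_0$ on the finite set $X'\cap\Pen_E(K)$, so it is a gauge. The first claim now follows from $E_c\subset(E\swapcross\Delta_I)\circ E_\cU\circ(E\swapcross\Delta_I)$.

Now let $H$ be a coarse homotopy from $f$ to $g$ with length function $\rho$. Put $\tilde H(x,t)\coloneqq H(x,\lfloor t/(1-t)\rfloor)$ for $t<1$ and $\tilde H(x,1)\coloneqq g(x)$. This maps each $E\swapcross\Delta_I$ to an entourage. Moreover $\tilde H(x,t)=H(x,\lfloor\theta_x(t)\rfloor)$, where $\theta_x(t)\coloneqq\min\{t/(1-t),\rho(x)\}$ is $(\rho(x)+1)^2$-Lipschitz. Thus $\tilde H$ is proper, and it maps $E_c$ to an entourage for the gauge $c\coloneqq(\rho+1)^2$.
\end{proof}

\subsection{The three notions are different}

In this subsection $\Gamma$ is trivial. Consider the space
\[
X\coloneqq\{x_{j,k}\coloneqq(jk,j^2)\mid j\geq1,\ k\geq0\}\subset\Z^2
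\]
with the $\ell^1$-metric, and write $|x|$ for the $\ell^1$-norm. Each row $\{x_{j,k}\}_{k}$ is coarsely a ray, but $x_{j,k}$ has distance at least $j$ from all other points.

Let $w\colon\N\to\N\setminus\{0\}$ be non-decreasing with $w(n+1)\leq Lw(n)$ for some $L\in\N$ and all $n$. Put $c(x)\coloneqq w(|x|)$ and $Y\coloneqq X\times_cI$. Since $c(y)\leq L^{d(x,y)}c(x)$, both $D_R^{-1}$ and $D_R\circ D_R$ lie in $D_{R+RL^R}$. So the entourages of $Y$ are exactly the subsets of the sets $D_R$. The same estimate shows that the coarsely dense subset of all points $(x,i/c(x))$, $i=0,\dots,c(x)$, is uniformly locally finite. Thus $X$ and $Y$ are metrizable and have coarsely bounded geometry.

\begin{thm}\label{thm:three}
The maps $e_0,e_1\colon X\to Y$ are always generalized coarsely homotopic. They are joined
\begin{enumerate}\itemsep=0pt
\item by a finite chain of coarse homotopies if and only if $\sum_n1/w(n)=\infty$,
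\item by a finite chain of elementary homotopies if and only if $w(n)=O(n)$.
\end{enumerate}
In particular, the functions $w(n)=(n+1)^2$ and $w(n)=\lceil(n+2)\log(n+2)\rceil$ show that the three equivalence relations are pairwise different.
\end{thm}

\begin{proof}
The identity of $Y$ is a generalized coarse homotopy. If $w(n)=O(n)$, then $(x,m)\mapsto(x,\min\{1,m/|x|\})$ is an elementary homotopy by \eqref{eq:clamp}. If $\sum_n1/w(n)=\infty$, put
\[
\theta(a,m)\coloneqq\min\Bigl\{1,\sum_{a\leq i<m}\frac1{w(i)}\Bigr\}.
\]
Increasing $a$ or $m$ by one changes $\theta(a,m)$ by at most $1/w(a)$, so $(x,m)\mapsto(x,\theta(|x|,m))$ is controlled. The least $m$ with $\theta(|x|,m)=1$ is finite, and it is a bornological function of $x$ because $X$ is locally finite. Hence this map is a coarse homotopy.

Conversely, let $H_1,\dots,H_N$ be a chain of coarse homotopies from $e_0$ to $e_1$, traversed in either direction, with length functions $\rho_i$. Choose $R$ such that $(H_i(x,m),H_i(x,m+1))\in D_R$ for all $i,x,m$, and fix $j>R$. If one of two $D_R$-related points lies over $x_{j,k}$, then so does the other. By induction along the chain we therefore have
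\[
H_i(x_{j,k},m)=(x_{j,k},\tau_i(k,m))
\]
for some functions $\tau_i$. Write $c_k\coloneqq c(x_{j,k})\geq w(k)$. As the $H_i$ are controlled, there is an $R'$ such that
\begin{equation}\label{eq:steps}
|\tau_i(k,m+1)-\tau_i(k,m)|\leq R/c_k,\qquad|\tau_i(k+1,m)-\tau_i(k,m)|\leq R'/c_k
\end{equation}
for all $i,k,m$.

The first inequality gives $c_k\leq R\sum_i\rho_i(x_{j,k})$. If all $\rho_i$ are controlled, then the right-hand side is $O(k)$, and hence so is $w(k)$.

Finally, suppose that $\sum_n1/w(n)<\infty$. By the second inequality in \eqref{eq:steps}, $\tau_i(k,m)$ converges for $k\to\infty$, uniformly in $m$. By the first one, the limit does not depend on $m$. So $\tau_i(k,0)$ and $\tau_i(k,\rho_i(x_{j,k}))$ have the same limit, which is therefore constant along the chain. But it is $0$ for $e_0$ and $1$ for $e_1$, a contradiction.
\end{proof}

\section{Coarse (co-)homology theories}\label{sec:theories}

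Let $\fC$ be an admissible category \cite[Definition~3.1]{W}, i.e., a full subcategory of the category of pairs of coarse $\Gamma$-spaces which contains $\varnothing$ and, with $(X,A)$, also $X$, $A$, $(X,X)$ and $(A,A)$.

\begin{defn}
We say that $\fC$ is
\begin{itemize}\itemsep=0pt
\item \emph{saturated} if, for each space $X$ in $\fC$, it contains all pairs of invariant subspaces of $X$ and of $X\times\Z$,
\item \emph{closed under enlargement} if an object remains in $\fC$ when its coarse structure is replaced by a larger countably generated isocoarse one with the same bounded sets.
\end{itemize}
\end{defn}

\begin{example}\label{ex:categories}
The category $\CGBG$ has both properties. To see that bornologically bounded geometry passes to a subspace $S\subset X$, take an $E$-dense locally finite subset of $X$ with $E$ symmetric, discard its points outside of $\Pen_E(S)$, and move the others into $S$ along $E$. The remaining conditions are immediate. Both properties persist if we drop properness of the actions, or if we add local finiteness or coarse connectedness. If we add coarsely bounded geometry, then the category is still saturated.
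\end{example}

A cover $X=P\cup Q$ by invariant subspaces is \emph{excisive} if for each entourage $E$ there is an entourage $F$ with $P\cap\Pen_E(Q)\subset\Pen_F(P\cap Q)$. This condition is symmetric in $P$ and $Q$, cf.\ \cite[Definition~3.2 and~(3.1)]{W}. A space is \emph{flasque} if it has a coarse self-map $\phi$ close to the identity whose powers are equicontrolled, such that each bounded set is disjoint from the image of $\phi^n$ for large $n$.

By an \emph{excisive theory} $\EX$ on $\fC$ we mean a co- or contravariant functor to graded abelian groups with natural connecting homomorphisms which satisfies the following two axioms.
\begin{itemize}\itemsep=0pt
\item \emph{Exactness.} The long sequence of each pair is exact.
\item \emph{Excision.} For each excisive cover $X=P\cup Q$, the inclusion $(Q,P\cap Q)\to(X,P)$ induces isomorphisms, provided that both pairs lie in $\fC$.
\end{itemize}
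It satisfies the \emph{homotopy axiom} or the \emph{strong homotopy axiom} if it is invariant under coarse homotopies or generalized coarse homotopies, respectively. It satisfies the \emph{flasqueness axiom} if it vanishes on flasque spaces. A \emph{$\Gamma$-equivariant coarse (co-)homology theory} is an excisive theory which satisfies the homotopy axiom \cite[Definition~3.3]{W}.

We call a morphism an \emph{$\EX$-equivalence} if it induces isomorphisms. Our arguments only use that certain maps are $\EX$-equivalences or induce equal homomorphisms, so they apply to both variances. By the five lemma, a map of pairs is an $\EX$-equivalence if it is one on both the spaces and the subspaces. In the next two lemmas, $\EX$ is an excisive theory on a saturated category.

\begin{lem}\label{lem:glue}
Let $q\colon Z\to X$ be a morphism such that $X=P\cup Q$ and $Z=q^{-1}(P)\cup q^{-1}(Q)$ are excisive covers. If $q^{-1}(V)\to V$ is an $\EX$-equivalence for $V=P,Q,P\cap Q$, then so is $q$.
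\end{lem}

\begin{proof}
By the five lemma, $q$ is an $\EX$-equivalence over the pair $(Q,P\cap Q)$. By excision it is one over $(X,P)$, and by the five lemma again it is one over $X$.
\end{proof}

The next lemma is the classical argument of \cite[Theorem~11.2]{HPR}, see also \cite[Proposition~4.16]{BE} and \cite[Lemma~3.6]{W}.

\begin{lem}\label{lem:cylinder}
Consider the projections $p\colon X_0^\rho\to X$ for all $X$ in $\fC$ and all invariant bornological $\rho\colon X\to\N$.
\begin{enumerate}\itemsep=0pt
\item If $\EX$ satisfies the flasqueness axiom, then they are all $\EX$-equivalences.
\item If they are all $\EX$-equivalences, then $\EX$ is invariant under elementary homotopies.
\end{enumerate}
\end{lem}

\begin{proof}
The cover $X^\rho=X^0\cup X_0^\rho$ is excisive, because $m\leq0\leq n$ and $|m-n|\leq R$ imply $|m|\leq R$. As $\rho$ is bornological, $X^\rho$ and $X^0$ are flasque via $(x,m)\mapsto(x,m-1)$. So $\EX$ vanishes on $(X^\rho,X^0)$ and hence on $(X_0^\rho,X_0^0)$. Thus the section $j_0(x)\coloneqq(x,0)$ of $p$ is an $\EX$-equivalence, and so is $p$.

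For the second claim, let $H$ be a homotopy with controlled length function $\rho$. Then $j_0$ and $j_1(x)\coloneqq(x,\rho(x))$ are both coarse sections of the $\EX$-equivalence $p\colon(X_0^\rho,A_0^\rho)\to(X,A)$. They induce the same homomorphisms, and hence so do $Hj_0$ and $Hj_1$.
\end{proof}

\begin{rem}\label{rem:gap}
In \cite[Lemma~3.6]{W} the full homotopy axiom is deduced from flasqueness. That proof applies the Mayer--Vietoris sequence to $X\times\Z=X_\rho\cup X^\rho$, but this cover need not be excisive if $\rho$ is merely bornological. For $X=\N$ and $\rho(x)=x^2+1$, the point $(x,x^2+x+1)\in X_\rho$ is adjacent to $X^\rho$ and has distance at least $x$ from the graph $X_\rho^\rho$. Our telescope is a thickening of this graph which restores excisiveness. Theorem~\ref{thm:main} and Lemma~\ref{lem:tame} close the gap for saturated categories of countably generated isocoarse $\Gamma$-spaces.
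\end{rem}

\section{From homotopy to strong homotopy invariance}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\fC$ be a saturated admissible category of pairs of countably generated isocoarse $\Gamma$-spaces, and let $\EX$ be an excisive theory on $\fC$. Assume one of the following:
\begin{itemize}\itemsep=0pt
\item[{\rm(F)}] $\EX$ satisfies the flasqueness axiom.
\item[{\rm(H)}] $\EX$ satisfies the homotopy axiom, and $\fC$ is closed under enlargement.
\item[{\rm(E)}] $\EX$ is invariant under elementary homotopies, and each space in $\fC$ has at most countably many $\Gamma$-orbits of coarse components.
\end{itemize}
Then $\EX$ is invariant under all tame generalized coarse homotopies. In particular, if the spaces in $\fC$ have bornologically bounded geometry, then $\EX$ satisfies the strong homotopy axiom.
\end{thm}

The cylinders $X\times_cI$ need not belong to $\fC$. This matters for categories of spaces of coarsely bounded geometry, since $c$ may grow arbitrarily fast.

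For the proof we fix an object $(X,A)$ of $\fC$, a metric $d$ as in Lemma~\ref{lem:metric}, and a gauge $c$ on $X$. The letter $R$ always denotes a positive integer, and $S$ stands for either of the two spaces $X$ and $A$.

\subsection{The telescope}

A \emph{block} of $X$ is the union of all $\Gamma$-translates of a coarse component. In each block $C$ we choose a base point $b_C$, and we take it in $A$ if $C$ meets $A$. We also choose an even integer $h_C\geq c(b_C)$. If there are at most countably many blocks, then we choose the $h_C$ pairwise distinct. The \emph{level} of $x\in C$ is
\[
\ell(x)\coloneqq\Bigl\lfloor\sqrt{h_C^2+d(x,b_C\Gamma)}\Bigr\rfloor.
\]

\begin{lem}
The function $\ell$ is invariant, equals $h_C$ on $b_C\Gamma$, and has the following properties.
\begin{itemize}\itemsep=0pt
\item[{\rm(L1)}] $|\ell(x)-\ell(y)|\leq d(x,y)$.
\item[{\rm(L2)}] If $d(x,y)\leq R$ and $|\ell(x)-\ell(y)|\geq2$, then $\ell(x),\ell(y)\leq R$.
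\item[{\rm(L3)}] If $x\in C$ and $\ell(x)\leq R$, then there is $b\in b_C\Gamma$ with $d(x,b)\leq(R+1)^2$ and $c(b)\leq R$. If $x\in S$, then $b\in S$.
\end{itemize}
\end{lem}

\begin{proof}
Points at finite distance lie in the same block, and $k\mapsto\lfloor\sqrt k\rfloor$ is $1$-Lipschitz on $\N$. This gives (L1). If $k\coloneqq\ell(y)\geq\ell(x)+2$, then $d(x,y)\geq k^2-(k-1)^2\geq k$, which gives (L2). Finally, $\ell(x)\leq R$ means $h_C^2+d(x,b_C\Gamma)<(R+1)^2$. So (L3) follows from the choice of $b_C$ and $h_C$ and the invariance of $c$ and $S$.
\end{proof}

For $k\geq h_C$ let
\[
M_C(k)\coloneqq\max\{c(y)\mid y\in C,\ \ell(y)\leq k\}.
\]
This is finite by (L3), because $c$ is invariant and bornological, and it is non-decreasing in $k$. Choose integers $\lambda_C(k)\geq k+2$ so large that the following holds for both $S=X$ and $S=A$: if $\ell(S\cap C)$ has an element greater than $k$, then the least such element is at most $\lambda_C(k)$. We define
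\[
\beta(x)\coloneqq M_C\bigl(\lambda_C(\ell(x))\bigr)\qquad\text{for }x\in C.
\]
This function is invariant and satisfies $\beta\geq c$. It is bornological, since a bounded set lies in one block and has only finitely many levels.

\begin{defn}
The \emph{telescope} is $T\coloneqq X_c^\beta$ with the subspace structure from $X\times\Z$. The \emph{pinched telescope} $T'$ is the same $\Gamma$-set, where the entourages are the subsets of the sets
\[
F_R\coloneqq\bigl\{((x,s),(y,t))\in T\times T\bigm|d(x,y)\leq R\text{ and }\bigl(|s-t|\leq R\text{ or }\ell(x)\leq R\bigr)\bigr\}.
\]
In both cases we denote the projection to $X$ by $q$.
\end{defn}

The $F_R$ are invariant, and (L1) gives $F_R^{-1}\subset F_{2R}$ and $F_R\circ F_R\subset F_{2R}$. So $T'$ is a countably generated isocoarse $\Gamma$-space whose coarse structure contains that of $T$. In both spaces a set is bounded if and only if its image under $q$ is bounded. Therefore $q$ and $\id\colon T\to T'$ are coarse maps.

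\begin{lem}\label{lem:countable}
If $X$ has at most countably many blocks, then $\beta$ is bounded on each set $\{\ell\leq R\}$, and $T'=T$.
\end{lem}

\begin{proof}
The $h_C$ are pairwise distinct and $\ell\geq h_C$ on $C$. So $\{\ell\leq R\}$ meets only finitely many blocks, and $\beta$ takes only finitely many values on it. Applying this to $2R$ and using (L1), we see that $|s-t|$ is bounded on $F_R$.
\end{proof}

\begin{lem}\label{lem:slow}
The formula
\[
G((x,s),m)\coloneqq(x,\min\{1,m/s\})
\]
defines a coarse homotopy between $e_0q,e_1q\colon(T',q^{-1}(A))\to(X\times_cI,A\times I)$. On $(T,q^{-1}(A))$ it is an elementary homotopy.
\end{lem}

\begin{proof}
The map is fibrewise over $X$. It has the length function $(x,s)\mapsto s$, which is bornological on $T'$ and controlled on $T$. It remains to show that $G$ is controlled on $T'\times\N$.

Let $((x,s),(y,t))\in F_R$ and $|m-n|\leq R$, and put $\tau\coloneqq\min\{1,m/s\}$ and $\tau'\coloneqq\min\{1,n/t\}$. If $|s-t|\leq R$, then \eqref{eq:clamp} gives $|\tau-\tau'|\leq2R/s\leq2R/c(x)$, so $((x,\tau),(y,\tau'))\in D_{2R}$. Otherwise $\ell(x)\leq R$. Take $b$ as in (L3) and $N\coloneqq(R+1)^2+R$. Since $|\tau-\tau'|\leq1\leq N/c(b)$, passing through $(b,\tau)$ shows that $((x,\tau),(y,\tau'))\in D_N\circ D_N$.
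\end{proof}

\subsection{Theories which vanish on flasque spaces}

\begin{lem}\label{lem:excisive}
The cover $S\times\N=S_c\cup S_0^\beta$, whose intersection is $S_c^\beta$, is excisive.
\end{lem}

\begin{proof}
Let $(x,m)\in S_c$ and $(y,n)\in S_0^\beta$ with $d(x,y)\leq R$ and $|m-n|\leq R$. We have to find a point of $S_c^\beta$ whose distance from $(x,m)$ is bounded in terms of $R$. If $n\geq c(y)$, we take $(y,n)$. If $n\leq\beta(x)$, we take $(x,\min\{m,\beta(x)\})$. So assume
\[
\beta(x)<n<c(y),
\]
and let $C$ be the block of $x$ and $y$. By the definition of $\beta$, every point of $C$ at which $c>n$ has level greater than $\ell(x)+2$. This applies to $y$, so $\ell(x),\ell(y)\leq R$ by (L2).

Among the points of $S\cap C$ at which $c>n$, let $v$ be one of minimal level. Then $\ell(x)<\ell(v)\leq\ell(y)$. Among the points of $S\cap C$ of level less than $\ell(v)$, let $z$ be one of maximal level. The choice of $v$ gives $c(z)\leq n$. The choice of $z$ gives $\ell(v)\leq\lambda_C(\ell(z))$, and hence $\beta(z)\geq c(v)>n$. Therefore $(z\gamma,n)\in S_c^\beta$ for all $\gamma\in\Gamma$. Both $x$ and $z$ have level at most $R$, so by (L3) there is a $\gamma$ with $d(x,z\gamma)\leq2(R+1)^2$.
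\end{proof}

\begin{prop}\label{prop:F}
In case {\rm(F)}, the projection $S_c^\beta\to S$ is an $\EX$-equivalence.
\end{prop}

\begin{proof}
The spaces $S\times\N$ and $S_c$ are flasque via $(x,m)\mapsto(x,m+1)$, so $\EX$ vanishes on the pair $(S\times\N,S_c)$. By Lemma~\ref{lem:excisive} it also vanishes on $(S_0^\beta,S_c^\beta)$. Hence the inclusion $S_c^\beta\to S_0^\beta$ is an $\EX$-equivalence. The projection $S_0^\beta\to S$ is one by Lemma~\ref{lem:cylinder}.
\end{proof}

\subsection{Homotopy invariant theories}

In case (H) the space $T'$ lies in $\fC$ because $\fC$ is closed under enlargement. In case (E) it equals $T$ by Lemma~\ref{lem:countable}. So in both cases all pairs of invariant subspaces of $T'$ lie in $\fC$. In this subsection, preimages under $q$ carry the subspace structure from $T'$.

\begin{prop}\label{prop:H}
In the cases {\rm(H)} and {\rm(E)}, the projection $q^{-1}(S)\to S$ is an $\EX$-equivalence.
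\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:glue} to
\[
P\coloneqq\{x\in S\mid\ell(x)\not\equiv1\bmod4\},\qquad Q\coloneqq\{x\in S\mid\ell(x)\not\equiv3\bmod4\}.
\]
To check excisiveness, it suffices to consider $x\in P\setminus Q$ and $y\in Q\setminus P$ with $d(x,y)\leq R$, and points lying over them. The levels of $x$ and $y$ differ by at least two, so $\ell(x)\leq R$ by (L2). The point $b$ from (L3) lies in $S$ and has even level, so $b\in P\cap Q$. Thus $S=P\cup Q$ is excisive. Moreover, $((x,s),(b,c(b)))\in F_{(R+1)^2}$ for every $(x,s)\in T'$ over $x$. Thus $q^{-1}(S)=q^{-1}(P)\cup q^{-1}(Q)$ is excisive, too.

Now let $V$ be $P$ or $P\cap Q$. For $x\in V$ let $\kappa(x)$ be the unique integer congruent to $3$ modulo $4$ with $|\kappa(x)-\ell(x)|\leq1$. For $V=Q$ we use the residue $1$ instead. Define
\[
\sigma(x)\coloneqq M_C(\kappa(x)+1)\qquad\text{for }x\in V\cap C.
\]
From $\ell(x)\leq\kappa(x)+1\leq\ell(x)+2$ we get $c\leq\sigma\leq\beta$ on $V$. If $\kappa(x)\neq\kappa(y)$, then $|\ell(x)-\ell(y)|\geq2$. So (L2) gives
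\begin{equation}\label{eq:sigma}
x,y\in V,\quad d(x,y)\leq R,\quad\ell(x)>R\quad\Longrightarrow\quad\sigma(x)=\sigma(y).
\end{equation}
Hence $j(x)\coloneqq(x,\sigma(x))$ maps pairs at distance at most $R$ into $F_R$. It is therefore a coarse section of $q\colon q^{-1}(V)\to V$.

It remains to join $jq$ to the identity. Let $r_m\colon\Z\to\{-m,\dots,m\}$ be the nearest point retraction and put
\[
J((x,s),m)\coloneqq\bigl(x,\sigma(x)+r_m(s-\sigma(x))\bigr).
\]
The second coordinate lies between $\sigma(x)$ and $s$, so $J$ takes values in $q^{-1}(V)$, and it is fibrewise over $V$. Let $((x,s),(y,t))\in F_R$ and $|m-n|\leq R$. If $\ell(x)\leq R$, then the images of $((x,s),m)$ and $((y,t),n)$ are $F_R$-related. Otherwise $|s-t|\leq R$ and $\sigma(x)=\sigma(y)$ by \eqref{eq:sigma}, so they are $F_{2R}$-related. Thus $J$ is a coarse homotopy from $jq$ to the identity, with the bornological length function $\rho(x,s)\coloneqq|s-\sigma(x)|\leq\beta(x)$.

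In case (E), $\rho$ is even controlled. On $F_R$-related pairs with $\ell(x)>R$ it varies by at most $R$, and on the other $F_R$-related pairs it is bounded by (L1) and Lemma~\ref{lem:countable}. So in both cases $q^{-1}(V)\to V$ is an $\EX$-equivalence.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H\colon(X\times_cI,A\times I)\to(Y,B)$ be a tame homotopy from $f$ to $g$ with gauge $c$, and let $G$ be as in Lemma~\ref{lem:slow}.

In case (F) we consider $q\colon(T,q^{-1}(A))\to(X,A)$, which is an $\EX$-equivalence by Proposition~\ref{prop:F}. The maps $fq$ and $gq$ are joined by the elementary homotopy $HG$, so they induce the same homomorphisms by Lemma~\ref{lem:cylinder}.

In the cases (H) and (E) we consider $q\colon(T',q^{-1}(A))\to(X,A)$, which is an $\EX$-equivalence by Proposition~\ref{prop:H}. Now $HG$ is a coarse homotopy from $fq$ to $gq$. It is elementary in case (E), where $T'=T$. So these maps induce the same homomorphisms by assumption.

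In all cases it follows that $f$ and $g$ induce the same homomorphisms. The last assertion of the theorem follows from Lemma~\ref{lem:tame}.
\end{proof}

\begin{rem}\label{rem:used}
In case (F), flasqueness was used only to show that the projections $X_0^\rho\to X$ and $S_c^\beta\to S$ are $\EX$-equivalences. The conclusion thus holds for every excisive theory on $\fC$ with this property. These projections are surjective and have bounded fibres, so they induce bijections between the sets of coarse components.
\end{rem}

\begin{cor}\label{cor:all}
Every $\Gamma$-equivariant coarse homology or cohomology theory satisfies the strong homotopy axiom if it is defined on one of the following categories:
\begin{enumerate}\itemsep=0pt
\item $\CGBG$, or its variant in which the actions need not be proper,
\item the pairs of coarsely connected countably generated isocoarse $\Gamma$-spaces of coarsely bounded geometry, with or without the requirement that the actions be proper,
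\item the pairs of proper metric spaces with proper isometric $\Gamma$-actions.
\end{enumerate}
\end{cor}

\begin{proof}
By Example~\ref{ex:categories}, the first two statements are instances of (H) and (E), respectively.

For the third, let $\mathfrak L\subset\CGBG$ be the subcategory of locally finite spaces. These are proper metric spaces with isometric actions by Lemma~\ref{lem:metric}. Every pair in $\CGBG$, and in particular every pair in the third category, is equivariantly coarsely equivalent to an object of $\mathfrak L$ \cite[Lemma~2.26 and Section~5.2]{W}. Close maps are coarsely homotopic, and generalized coarse homotopies can be composed with coarse maps on both sides. So it suffices to treat the restriction of the theory to $\mathfrak L$, to which (H) applies.
\end{proof}

In the third case this includes the homotopies of Higson and Roe \cite{HR}, that is, the continuous proper maps $h\colon X\times I\to Y$ for which the family $\{h(-,t)\}_t$ is equicontrolled. Indeed, one can take $U_x=\{(s,t)\mid d(h(x,s),h(x,t))<1\}$.

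\section{Examples}\label{sec:examples}

\subsection{The stable Higson corona}

Let $\hc(X,A;D)$ and $\hcred(X,A;D)$ be the unreduced and the reduced relative stable Higson corona with coefficients in a $\Gamma$-$\mathrm C^*$-algebra $D$, see \cite{EM} and \cite[Definition~4.12]{W}. Let $\Phi$ be one of the following functors:
\begin{itemize}\itemsep=0pt
\item $\K_{1-*}(-)$, in which case $\Gamma$ is trivial and we consider all proper metric spaces,
\item $\K_{1-*}(-\rtimes\Gamma)$ for an exact crossed product, or $\K^{\mathrm{top}}_{1-*}(\Gamma,-)$, in which case we consider coarsely connected proper metric spaces with proper isometric actions.
\end{itemize}
We use the following facts from \cite[Section~4.3]{W}, which build on the work of Willett \cite{Willett}. The functors $\Phi(\hcred(-,-;D))$ and $\Phi(\hc(-,-;D))$ take the same value on close maps and satisfy exactness and excision, and the first one satisfies the flasqueness axiom. These facts come from \cite[Lemmas~4.14--4.16]{W} and their equivariant versions, and they do not depend on the lemma discussed in Remark~\ref{rem:gap}.

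\begin{cor}\label{cor:corona}
Both $\Phi(\hcred(-,-;D))$ and $\Phi(\hc(-,-;D))$ satisfy the strong homotopy axiom.
\end{cor}

\begin{proof}
As in Corollary~\ref{cor:all}, we may restrict to the saturated subcategory of locally finite spaces. The reduced case is then case (F) of Theorem~\ref{thm:main}.

For the unreduced case we use, as in the proof of \cite[Theorem~4.17]{W}, the natural exact sequence
\[
0\to\hc(Z;D)\to\hcred(Z;D)\to\prod_{\Pi_0(Z)}\frac{\mathcal M(D\otimes\mathfrak K)}{D\otimes\mathfrak K}\to0.
\]
Here $\Pi_0(Z)$ is the set of coarse components, $\mathfrak K$ denotes the compact operators and $\mathcal M$ the multiplier algebra. The projections in Remark~\ref{rem:used} induce bijections on $\Pi_0$ and are equivalences for the reduced theory. By the five lemma they are equivalences for the unreduced theory, so that remark applies.
\end{proof}

\subsection{Theories on bornological coarse spaces}

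We recall the set-up of \cite[Sections~2 and~3]{BEKW}. A $\Gamma$-bornological coarse space is an isocoarse $\Gamma$-space together with an invariant bornology which is closed under taking penumbras. In this subsection the words ``bounded'', ``proper'', ``bornological'' and ``gauge'' refer to this bornology. The bornologies of $X\times\Z$ and $X\times_cI$ are generated by the sets $K\times\{m\}$ and $K\times I$, respectively, with $K$ bounded. In the definition of flasqueness, the image of $\phi^n$ must eventually avoid the whole $\Gamma$-orbit of each bounded set.

A \emph{big family} in a space $W$ is a filtered family $(W_i)_i$ of invariant subsets such that each penumbra of a member lies in some member. An invariant subset $V$ is \emph{complementary} to it if $V\cup W_i=W$ for some $i$. An equivariant coarse homology theory is a functor $\bE$ to a cocomplete stable $\infty$-category which inverts coarse equivalences, vanishes on flasque spaces, and for each such $V$ and $(W_i)_i$ exhibits $\bE(W)$ as the push-out of
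\[
\colim_i\bE(W_i)\longleftarrow\colim_i\bE(V\cap W_i)\longrightarrow\bE(V).
\]
It is also required to be $u$-continuous, but we do not need this. If $W$ and all $W_i$ are flasque, then it follows that
\begin{equation}\label{eq:big}
\colim_i\bE(V\cap W_i)\xrightarrow{\ \simeq\ }\bE(V).
\end{equation}

Here one can use a whole filtered system of telescopes instead of a single one. This removes the countability assumption.

\begin{thm}\label{thm:BE}
Let $\bE$ be an equivariant coarse homology theory in the sense of \cite{BEKW}, let $X$ be any $\Gamma$-bornological coarse space, and let $c$ be a gauge on $X$. Then the morphisms $\bE(e_0),\bE(e_1)\colon\bE(X)\to\bE(X\times_cI)$ are equivalent. Hence $\bE$ is invariant under all tame generalized coarse homotopies.
\end{thm}

\begin{proof}
First let $Z$ be any space and let $\rho\colon Z\to\N$ be invariant and bornological. Apply \eqref{eq:big} to $W=Z^\rho$, $W_n=Z^{\min\{\rho,n\}}$ for $n\in\N$, and $V=Z_0^\rho$. The projections $V\cap W_n\to Z$ are coarse equivalences, so $\bE$ inverts $Z_0^\rho\to Z$.

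Next let $W\coloneqq X_1$ and $V\coloneqq X_1^c$. For each pair $i=(U,R)$ of an invariant entourage $U$ of $X$ and a number $R\in\N$ put
\[
W_i\coloneqq\{(x,s)\in W\mid\exists y\colon(x,y)\in U\text{ and }c(y)\leq s+R\},\qquad T_i\coloneqq V\cap W_i.
\]
The $W_i$ form a big family, and $V$ is complementary to it because $W_{(\Delta_X,0)}=X_c$. The space $W$ and all $W_i$ are flasque via $(x,s)\mapsto(x,s+1)$. By \eqref{eq:big} and the first paragraph, applied to $V\cong X_0^{c-1}$, the projections induce an equivalence
\[
q\colon\colim_i\bE(T_i)\to\bE(X).
\]

Let $Z_i\coloneqq\{((x,s),m)\in T_i\times\N\mid m\leq s\}$, and define $G_i\colon Z_i\to X\times_cI$ by $G_i((x,s),m)\coloneqq(x,m/s)$. This map is proper, because $m\leq s\leq c(x)$. To see that it is controlled, consider points $((x,s),m)$ and $((x',t),n)$ with $(x,x')$ in a given entourage and $|s-t|,|m-n|\leq N$. Choose $y$ with $(x,y)\in U$ and $c(y)\leq s+R\leq(R+1)s$. By \eqref{eq:clamp} we have
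\[
|m/s-n/t|\leq2N(R+1)/c(y).
\]
Passing from $(x,m/s)$ through $(y,m/s)$ and $(y,n/t)$ to $(x',n/t)$ now shows that the images are related by a fixed entourage.

The projections $Z_i\to T_i$ have the coarse sections $m=0$ and $m=s$. The projections, the sections and the $G_i$ are all strictly compatible with the inclusions for growing $i$. In the colimit we obtain morphisms
\[
j_0,j_1\colon\colim_i\bE(T_i)\to\colim_i\bE(Z_i),\qquad G\colon\colim_i\bE(Z_i)\to\bE(X\times_cI).
\]
By the first paragraph, $j_0$ and $j_1$ are sections of one and the same equivalence, so $j_0\simeq j_1$. Hence $\bE(e_0)q\simeq Gj_0\simeq Gj_1\simeq\bE(e_1)q$, and the claim follows.
\end{proof}

\section{Counterexamples}\label{sec:counter}

We return to the framework of Section~\ref{sec:theories} and let $\Gamma$ be trivial.

\subsection{Spaces without bounded geometry}

Fix a non-principal ultrafilter $\omega$ on the positive integers. For a coarse space $X$, let $X^\omega$ be the set of sequences $(x_k)_{k\geq1}$ with bounded range, modulo equality $\omega$-almost everywhere. Its entourages are by definition the subsets of the sets
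\[
E^\omega\coloneqq\{([x_k],[y_k])\mid(x_k,y_k)\in E\text{ for $\omega$-almost all }k\},
\]
where $E$ is an entourage of $X$. For $A\subset X$ we identify $A^\omega$ with the subspace of classes that lie in $A$ almost everywhere. The assignment $A\mapsto A^\omega$ preserves finite unions and intersections, and $\Pen_{E^\omega}(A^\omega)=\Pen_E(A)^\omega$. The bounded subsets of $X^\omega$ are the subsets of the sets $K^\omega$ with $K$ bounded. It follows that $X\mapsto X^\omega$ is a functor for coarse maps and that it preserves excisive covers.

Recall that ordinary coarse homology $\HX_*(-;\Z)$ is computed from formal sums of tuples $(x_0,\dots,x_p)$ whose entries are pairwise related by one entourage, with only finitely many summands in each bounded set. On the category of all coarse spaces it satisfies the exactness, excision, flasqueness and strong homotopy axioms \cite[Lemmas~4.3--4.6]{W}. By Lemma~\ref{lem:tame} it also satisfies the homotopy axiom.

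\begin{thm}\label{thm:ultra}
The functor $(X,A)\mapsto\HX_*(X^\omega,A^\omega;\Z)$ is a coarse homology theory on the category of all pairs of coarse spaces, and it satisfies the flasqueness axiom. It violates the strong homotopy axiom already on coarsely connected countably generated spaces.
\end{thm}

\begin{proof}
Exactness and excision follow from the remarks above. If $\phi$ shows that $X$ is flasque, then $\phi^\omega$ shows that $X^\omega$ is flasque. Bounded sequences of integers are constant almost everywhere. Therefore $(X\times\N)^\omega=X^\omega\times\N$, and a bornological $\rho\colon X\to\N$ induces a bornological $\rho^\omega\colon X^\omega\to\N$ with $(X_0^\rho)^\omega=(X^\omega)_0^{\rho^\omega}$. So if $H$ is a coarse homotopy, then so is $H^\omega$. This proves the first claim.

For the second, let $X$ be the set of triples $(n,k,z)$ with $n\geq3$, $k\geq1$ and $z\in\Z/n$. For fixed $(n,k)$ we use the metric of the cycle graph $\Z/n$. Points on different circles $(n,k)\neq(n',k')$ have distance $n+n'$. Let $c(n,k,z)\coloneqq k$, which is not bornological, and let $Y\coloneqq X\times_cI$. The maps $e_0,e_1\colon X\to Y$ are generalized coarsely homotopic.

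Every entourage $E$ of $Y$ lies in a finite composition of generators. So there is an $R\geq1$ with the following property:
\begin{itemize}
\item[$(*)$] If $((x,s),(y,t))\in E$ and $x=(n,k,z)$ with $n>R$, then $y$ lies on the same circle as $x$, and we have $d(x,y)\leq R$ and $|s-t|\leq R/k$.
\end{itemize}

Let $\xi_{n,z}\in X^\omega$ be the class of the sequence $((n,k,z))_{k\geq1}$. Since $n$ is bounded on bounded sets,
\[
\zeta\coloneqq\sum_{n\geq3}\zeta_n,\qquad\zeta_n\coloneqq\sum_{z\in\Z/n}(\xi_{n,z},\xi_{n,z+1}),
\]
is a coarse $1$-cycle in $X^\omega$. Suppose that $(e_0^\omega)_*\zeta-(e_1^\omega)_*\zeta=\partial\eta$ for a coarse $2$-chain $\eta$ in $Y^\omega$. The entries of each of its simplices are pairwise $E^\omega$-related for some entourage $E$ of $Y$. Take $R$ as in $(*)$, fix $n>3R$, and let
\[
\Omega\coloneqq\Bigl\{\bigl[((n,k,z),t_k)_{k\geq1}\bigr]\Bigm|z\in\Z/n,\ \sup_kkt_k<\infty\Bigr\}\subset Y^\omega.
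\]
By $(*)$, each simplex of $\eta$ lies either entirely inside or entirely outside of $\Omega$. The set $\Omega$ contains the points $e_0^\omega(\xi_{n,z})$, but no other vertex of $(e_0^\omega)_*\zeta$ and no vertex of $(e_1^\omega)_*\zeta$. It is also bounded. So the part $\eta'$ of $\eta$ inside of $\Omega$ is a finite chain with $\partial\eta'=(e_0^\omega)_*\zeta_n$.

To an edge of $\eta'$ whose endpoints have the circle coordinates $z,z'$ we assign the representative of $z'-z$ in $\{-R,\dots,R\}$. On the boundary of a simplex of $\eta'$ this evaluates to a multiple of $n$ of absolute value at most $3R<n$, hence to zero. On $(e_0^\omega)_*\zeta_n$ it evaluates to $n$. This is a contradiction, so $e_0$ and $e_1$ induce different maps in degree one.
\end{proof}

The restriction of this theory to the category of all countably generated spaces satisfies both (F) and (H). So tameness cannot be omitted from Theorem~\ref{thm:main}, nor can bornologically bounded geometry be omitted from its last assertion.

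\subsection{Spaces which are not countably generated}

In case (E) one cannot dispense with countable generation, even for tame homotopies with a locally finite domain.

\begin{example}
Let $N$ be the set $\N$ whose entourages are the subsets of $\N\times\N$ on which both projections are finite-to-one. It is coarsely connected and locally finite. For a coarse space $X$, let $\pi(X)$ be the set of closeness classes of coarse maps $N\to X$. Inclusions $A\subset X$ induce injections $\pi(A)\to\pi(X)$. Hence
\[
\EX_0(X,A)\coloneqq\Z[\pi(X)]/\Z[\pi(A)],\qquad\EX_p\coloneqq0\quad\text{for }p\neq0,
\]
satisfies exactness.

Every injection $N\to N$ is coarse and close to the identity. So $\pi(X)=\pi(P)\cup\pi(Q)$ whenever $X=P\cup Q$. If the cover is excisive, then a map into $P$ which is close to a map into $Q$ is also close to a map into $P\cap Q$. Thus $\pi(P)\cap\pi(Q)=\pi(P\cap Q)$, and excision follows.

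Every controlled function $\rho\colon N\to\N$ is bounded. Otherwise there would be distinct $n_i$ with $\rho(n_{i+1})\geq\rho(n_i)+i$, although $\{(n_i,n_{i+1})\}_i$ is an entourage. So maps that are joined by an elementary homotopy become close after precomposition with any coarse map from $N$, and $\EX$ is invariant under elementary homotopies.

Now consider the gauge $c(n)\coloneqq n+1$. On each entourage of $N\times_cI$, the pairs $((n,s),(n',t))$ satisfy $n'\to\infty$ and $|s-t|\to0$ as $n\to\infty$. Indeed, this holds for the generators and their inverses, and it is preserved by unions and compositions. So $e_0$ and $e_1$ are not close, and they map $[\id_N]\in\EX_0(N)$ to different elements.
\end{example}

We do not know whether there is a similar example in the other two cases. By Theorem~\ref{thm:BE}, it could not come from a theory in the sense of \cite{BEKW}.

\begin{question}
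Let $\EX$ be an excisive theory on the category of all pairs of coarse spaces which satisfies the homotopy or the flasqueness axiom. Is $\EX$ invariant under tame generalized coarse homotopies whose domain is not countably generated?
\end{question}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{Bartels}
Bartels A.C., Squeezing and higher algebraic $K$-theory, \textit{$K$-Theory} \textbf{28} (2003), 19--37.

\bibitem{BE}
Bunke U., Engel A., Homotopy theory with bornological coarse spaces, \textit{Lecture Notes in Math.}, Vol.~2269, Springer, Cham, 2020, arXiv:1607.03657.

\bibitem{BEKW}
Bunke U., Engel A., Kasprowski D., Winges C., Equivariant coarse homotopy theory and coarse algebraic $K$-homology, \textit{Contemp. Math.} \textbf{749} (2020), 13--104, arXiv:1710.04935.

\bibitem{EM}
Emerson H., Meyer R., Dualizing the coarse assembly map, \textit{J.~Inst. Math. Jussieu} \textbf{5} (2006), 161--186, arXiv:math/0401227.

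\bibitem{HPR}
Higson N., Pedersen E.K., Roe J., $C^*$-algebras and controlled topology, \textit{$K$-Theory} \textbf{11} (1997), 209--239.

\bibitem{HR}
Higson N., Roe J., A homotopy invariance theorem in coarse cohomology and $K$-theory, \textit{Trans. Amer. Math. Soc.} \textbf{345} (1994), 347--365.

\bibitem{Lange}
Lange F., Coarse homotopy theory and shape theory, Ph.D.\ Thesis, Universit\"at Greifswald, 2026, arXiv:2606.14212.

\bibitem{MNS}
Mitchener P.D., Norouzizadeh B., Schick T., Coarse homotopy groups, \textit{Math. Nachr.} \textbf{293} (2020), 1515--1533, arXiv:1811.10096.

\bibitem{Roe}
Roe J., Index theory, coarse geometry, and topology of manifolds, \textit{CBMS Regional Conference Series in Mathematics}, Vol.~90, Amer. Math. Soc., Providence, RI, 1996.

\bibitem{Willett}
Willett R., Some `homological' properties of the stable Higson corona, \textit{J.~Noncommut. Geom.} \textbf{7} (2013), 203--220.

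\bibitem{W}
Wulff C., Equivariant coarse (co-)homology theories, \textit{SIGMA} \textbf{18} (2022), 057, arXiv:2006.02053.

\bibitem{Wsec}
Wulff C., Secondary cup and cap products in coarse geometry, \textit{Res. Math. Sci.} \textbf{8} (2021), 36, arXiv:2012.11296.

\bibitem{Yu}
Yu G., The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space, \textit{Invent. Math.} \textbf{139} (2000), 201--240.

\end{thebibliography}

\end{document}
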